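\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Logarithmic enhancement of spectral correlations at the bifurcation of the oval billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-point correlation function (TPCF) of the quantum oval billiard is studied analytically near the bifurcation point $\delta_c=(4-\sqrt7)/3$, where Makino observed periodic spikes numerically. We prove a trace formula for the exact Dirichlet spectrum in which the bifurcating orbits have an amplitude of order $\sqrt k\log k$. It follows that the fundamental component of the TPCF of each parity class at energy $E$ is $A\cos(2\pi L/p_0)$, with $A\simeq0.039(\log E)^2/\sqrt E$. The level number variance exceeds the Poisson value by a factor of order at least $(\log E)^2$. The enhancement is complete for $|\delta-\delta_c|\lesssim E^{-1/2}$ and disappears at $|\delta-\delta_c|\sim E^{-1/4}$. The $n$th harmonic has amplitude $A/n$, which gives spikes of logarithmic shape. For $n\ge2$ we prove this under a non-degeneracy condition, and we prove a corresponding lower bound without any condition after a narrow average over $\delta$.
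\end{abstract}

\section{Introduction}

The energy levels of a quantum system are expected to follow Poisson statistics when the classical motion is integrable \cite{BT}, and random-matrix statistics when it is chaotic \cite{BGS}. For a mixed phase space, the usual model is an independent superposition of the two \cite{BR}. This model ignores bifurcations of periodic orbits, at which the isolated-orbit amplitudes of Gutzwiller's trace formula \cite{Gutz} diverge.

Sieber and Schomerus derived the uniform approximation that replaces these amplitudes at a generic period-quadrupling bifurcation \cite{SS}. Berry, Keating and Prado found that a bifurcation causes a \emph{lift-off} of the level number variance (LNV) \cite{BKP}. Berry, Keating and Schomerus obtained the scaling exponents of generic bifurcations \cite{BKS}, and Guti\'errez et al.\ treated the pitchfork case \cite{GBRS}. These works rely on formal semiclassical expansions.

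For the oval billiard of Benettin and Strelcyn \cite{BS}, Makino, Harayama and Aizawa reported an accumulation of levels at a bifurcation point $\delta_c$ \cite{MHA}. Makino \cite{Makino} then found numerically that the two-point correlation function (TPCF) at $\delta_c$ has periodic spikes, and identified their period with that of an orbit with four collisions. That work gives no formula for their height or shape. It also leaves open the range of $\delta$ in which the effect is seen.

Rigorous trace formulas are known for smooth walls \cite{GM}. Eswarathasan, Polterovich and Toth used one-parameter families of orbits to prove fluctuations of order $\sqrt k$ in the level counting function \cite{EPT}, and Kaloshin, Koval and Vig studied nearly degenerate orbits \cite{KKV}. These results do not cover the present case, because the curvature of the oval jumps and two families of orbits cross at $\delta_c$. In addition, orbits of equal length can cancel in the trace \cite{KV}, so a calculation near one orbit does not by itself prove anything about the spectrum.

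In this paper we prove that the TPCF of the exact spectrum oscillates, and we determine the amplitude and its dependence on $\delta$. No diagonal approximation is made, and no eigenfunctions are selected.

The paper is arranged as follows. Sect.~2 describes the periodic orbits at $\delta_c$. Sect.~3 states and proves the trace formula and its consequences for the TPCF and the LNV. Sect.~4 compares the results with \cite{Makino} and lists what remains open. Two analytic lemmas are proved in the appendices.

\section{Periodic orbits of the classical system at the bifurcation}

The wall of the table D consists of four circular arcs, which join with common tangents at the \emph{junctions} $(\pm1,\pm1)$. For $0<\delta<1$, the two small arcs have centres $(\pm(1-\delta),0)$ and radius $r_\delta=\sqrt{1+\delta^2}$. The two large arcs have centres on the $y$ axis and radius $R_\delta=r_\delta/\delta$. We call the midpoints of the large arcs the \emph{poles}. Their distance, the height of the table, is $d_\delta=2+2\delta/(1+r_\delta)$. The detuning
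\begin{equation}
\gamma=1-\frac{d_\delta}{R_\delta}=\frac{2(1-\delta)}{r_\delta}-1
\end{equation}
has negative derivative and vanishes at $\delta_c=(4-\sqrt7)/3$.

Let $H=\mathbf x\cdot\nu$ be the support function, regarded as a function of the angle $\theta$ between the outer normal $\nu$ and the $y$ axis. The junction in the first quadrant has $\sin\theta_0=\delta/r_\delta$. In this quadrant
\[
\frac H{d_\delta}=\frac{1-\cos\theta}{1-\gamma}+\frac{\cos\theta}2\quad(\theta\le\theta_0),\qquad
H=r_\delta+(1-\delta)\sin\theta\quad(\theta\ge\theta_0).
\]
On the small arc $\partial_\delta H=\sin\theta_0-\sin\theta\le0$, and $d_\delta$ has positive derivative. Hence
\begin{equation}\label{mono}
\partial_\delta(H/d_\delta)<0\quad\text{everywhere except at the poles.}
\end{equation}

For the rest of this section $\delta=\delta_c$. The two radii and the perimeter are
\[
R=\tfrac23(\sqrt7+1)=2.4305\ldots,\qquad r=\tfrac23(\sqrt7-1)=1.0971\ldots,
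\]
\[
\Pi=\tfrac{16}3\theta_0+2\pi r=9.155\ldots.
\]
The height is $R$, the width is $3r$, and each pole is the centre of the opposite large arc. A ray from a pole to any point Q of the opposite large arc therefore returns to the pole, and then visits the mirror image of Q. This gives two continuous families of orbits with four collisions and length $4R$, which cross on the minor axis. The same families are known in the lemon billiard \cite{LLR}.

We use Birkhoff coordinates $z=(s,\xi)$, where $s$ is arc length, $\xi=\sin\alpha$, and $\alpha$ is the angle with the normal. The collision map is $\B$. The symmetry group is $\Gamma=\{1,\sigma,\sigma',\sigma\sigma'\}$, where $\sigma$ reverses $x$ and $\sigma'$ reverses $y$. As in symmetry-reduced orbit theory \cite{Robbins}, an orbit is called \emph{$g$-periodic} if $\B^Jz=gz$ for some $J\ge1$. Its length is that of these $J$ chords, and its monodromy matrix is the derivative of $g^{-1}\B^J$. At a junction either curvature may be used, and a condition on the monodromy is required for every choice.

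The two families are $\sigma^n$-periodic with length $2nR$. We consider the following condition.
\begin{quote}
$(\mathrm C_n)$\quad Apart from the minor axis with $g=\sigma^n$, no $g$-periodic orbit of length $2nR$, $g\in\Gamma$, has the identity as its monodromy matrix.
\end{quote}

\begin{proposition}\label{class}
Every $g$-periodic orbit of length $2R$ belongs to one of the two families, and $(\mathrm C_1)$ holds.
\end{proposition}

\begin{proof}
Let $\mathbf e$ be the unit velocity. The product $\mathbf x\cdot\mathbf e$ increases at unit rate in flight, and drops by $2H\cos\alpha$ at a collision. The length of a $g$-periodic orbit is therefore
\begin{equation}\label{length}
l=2\sum_{i=1}^JH_i\cos\alpha_i ,
\end{equation}
where $H_i\ge R/2$, with equality only at the poles.

\emph{Orbits with all $\xi_i$ of one strict sign.} Here $g=1$ or $\sigma\sigma'$, and the total turning angle $\Theta=\sum(\pi-2|\alpha_i|)$ is a multiple of $\pi$. Since $\cos\alpha_i>1-2|\alpha_i|/\pi$, Eq.~(\ref{length}) gives $l>R\Theta/\pi$. So $l>2R$ if $\Theta\ge2\pi$. If $\Theta=\pi$, the orbit is a polygon inscribed in half of the wall, and $l<\Pi/2<2R$.

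In all remaining cases some chord has $\xi_i\xi_{i+1}\le0$.

\emph{The case $J\ge3$.} The centre of each arc lies at half its radius from the origin. By the sine rule, the angle between $\nu$ and $\mathbf x$ is at most $\phi_0=\arcsin(1/\sqrt8)<20.8^\circ$. Let $b$ be the angular momentum of this chord about the origin; by symmetry assume $b\ge0$. At either end $b=|\mathbf x|\sin\psi$, where the signed angle $\psi$ between chord and radius satisfies $|\alpha-\psi|\le\phi_0$.

At an end with $\alpha\le0$, both $|\alpha|$ and $\psi$ are at most $\phi_0$. Thus $b\le(3r/2)/\sqrt8<0.59$. At the other end $\sin\psi\le2b/R<0.49$, so $|\alpha|<50.2^\circ$. The table contains the disc of radius $R/2$ about the origin, so the chord is longer than $2.1$. A disc of radius $r$ rolls freely inside the table, so a chord leaving at angle $\alpha$ has length at least $2r\cos\alpha$. The two adjacent chords are therefore longer than $2$ and $1.4$. Hence $l>5.5>2R$.

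\emph{The case $J=1$.} Here $l\le3r<2R$.

\emph{The case $J=2$.} Write the orbit as $\mathrm P\to\mathrm Q\to g\mathrm P$. For $g=1$ both collisions are normal, and (\ref{length}) forces P and Q to be the poles. For $g=\sigma\sigma'$ the closed orbit is a parallelogram, so all $\xi_i$ have one strict sign.

Let $g$ be a reflection, and suppose that neither P nor Q is on its axis. Then $\mathrm P,\mathrm Q,g\mathrm P,g\mathrm Q$ lie on a circle, which has a diameter on the axis. The normal at Q bisects the angle $\mathrm{PQ}\,g\mathrm P$, so it passes through one end of this diameter. The normal at P passes through the other end. By Thales' theorem, the tangent at P and the normal at Q meet on the axis. This is impossible: the normals of D meet either axis within the closed table, whereas the tangent at P touches the table only at P.

So one point, say P, is on the axis, and the normal at Q passes through P. For $g=\sigma'$ this gives the major axis, with $l=6r\ne2R$. For $g=\sigma$ it gives the two families.

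Finally, the monodromy of such an orbit is the identity only if the Hessian of $|\mathrm{PQ}|+|\mathrm Q\,\sigma\mathrm P|$ vanishes. Its second derivative in P at the pole is $-2\cos\alpha\,(1-\cos\alpha)/R$, whatever the curvature at Q. This is nonzero except on the minor axis. For $g=1$ the minor axis has monodromy $-I$, by (\ref{chord}) below.
\end{proof}

\section{Effect of the bifurcation on spectral correlations}

\subsection{Trace formula, TPCF and LNV}

From now on the table is dilated so that its height is independent of $\delta$ and its area at $\delta_c$ is $16\pi$. We keep the letter $R$ for this height, so that $R=6.79\ldots$. Let $\epsilon_j=k_j^2$ be the Dirichlet eigenvalues, and let $\psi_j$ be real normalized eigenfunctions with parity $g_j=\pm1$ under $g\in\Gamma$. At $\delta_c$, each of the four parity classes has unit mean spacing, as in \cite{Makino}.

Fix $n\ge1$ and a smooth function $m$ supported in $|t-2nR|<\eta$. Put
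\begin{equation}
\chi(x)=\int m(t)e^{-itx}\,dt,\qquad T_g(k)=\sum_jg_j\,\chi(k_j-k),
\end{equation}
and define
\begin{align}
\Lambda&=\max\Big\{0,\ \log\frac{k}{1+k^2(\delta-\delta_c)^2}\Big\},\\
\mathcal T_n(k)&=m(2nR)\,R^{3/2}\sqrt{\frac{2k}{\pi n}}\;e^{i(2nkR-n\pi/2-\pi/4)}.
\end{align}
A bar denotes the average over $\delta$ with weight $k^{1-\beta}w\big(k^{1-\beta}(\delta-\delta_c)\big)$. Here $0<\beta<1/2$ is fixed, and $w\ge0$ is smooth, with compact support and unit integral.

\begin{theorem}\label{trace}
For each $n\ge1$ there is $\eta>0$ such that the following hold as $k\to\infty$.

(a) If $n=1$, or if $(\mathrm C_n)$ holds, then uniformly for $|\delta-\delta_c|<\eta$,
\begin{equation}\label{TF}
T_g(k)=\mathbf 1_{g=\sigma^n}\,\Lambda\,\mathcal T_n(k)+O(\sqrt k).
\end{equation}

(b) Without any hypothesis,
\begin{equation}\label{TFbar}
\overline{T_g(k)}=\mathbf 1_{g=\sigma^n}\,(1-2\beta)(\log k)\,\mathcal T_n(k)+O(\sqrt k).
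\end{equation}
The errors are uniform for $m$ and $w$ in bounded sets of test functions.
\end{theorem}

Now fix one parity class, with level density $d(\epsilon)$ and counting function $\mathcal N(\epsilon)$. Let $\langle\cdots\rangle$ be the average over $E\le\epsilon\le E+E^{3/4}$. The TPCF and the LNV are
\[
R_2(L)=\langle d(\epsilon-L/2)\,d(\epsilon+L/2)\rangle,\qquad
\Sigma^2(L)=\big\langle(\mathcal N(\epsilon+L)-\mathcal N(\epsilon)-L)^2\big\rangle .
\]
We isolate the harmonics of the TPCF with a band-pass filter. Let $0\le W_n\le1$ be smooth and even, equal to $1$ near $\pm2nR$, and supported within $\eta/2$ of these points. Put
\begin{equation}
K_n(x)=\frac1{4\pi\sqrt E}\int W_n(t)e^{-itx/2\sqrt E}\,dt,\qquad d_n=K_n*d .
\end{equation}
The \emph{$n$th harmonic} of the TPCF is
\[
R_2^{(n)}(L)=\langle d_n(\epsilon-L/2)\,d_n(\epsilon+L/2)\rangle .
\]
In $\Lambda$ and in the bar we now take $k=\sqrt E$. We set
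\begin{equation}\label{Ap}
p_0=\frac{2\pi\sqrt E}R,\qquad A=\frac{R^3\Lambda^2}{64\pi^3\sqrt E},\qquad
A_c=A\big|_{\delta=\delta_c}=\frac{R^3(\log E)^2}{256\pi^3\sqrt E}.
\end{equation}
Numerically, $p_0\simeq0.925\sqrt E$ and $A_c\simeq0.039(\log E)^2/\sqrt E$.

\begin{theorem}\label{stat}
In each parity class, uniformly for $0\le L\le C\sqrt E$, the following hold.

(a) If $n=1$, or if $(\mathrm C_n)$ holds, then for $|\delta-\delta_c|<\eta$,
\begin{equation}\label{harm}
R_2^{(n)}(L)=\frac An\cos\frac{2\pi nL}{p_0}+O\Big(\frac{1+\Lambda}{\sqrt E}\Big).
\end{equation}

(b) At $\delta=\delta_c$,
\begin{equation}\label{LNV}
\Sigma^2(L)\ge\frac{R}{64\pi^3}\sqrt E\,(\log E)^2\sin^2\frac{\pi L}{p_0}-O(\sqrt E\log E).
\end{equation}

(c) For every $n$, without any hypothesis,
\begin{equation}\label{harmbar}
\big\langle\overline{d_n}(\epsilon-\tfrac L2)\,\overline{d_n}(\epsilon+\tfrac L2)\big\rangle
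=(1-2\beta)^2\frac{A_c}n\cos\frac{2\pi nL}{p_0}+O\Big(\frac{\log E}{\sqrt E}\Big).
\end{equation}
Consequently $\overline{R_2^{(n)}(0)}\ge(1-2\beta)^2A_c/n-O(\log E/\sqrt E)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{stat} from Theorem~\ref{trace}]
Take $m=W_n/2\pi$ on $t>0$. Then
\[
d_n(\epsilon)=E^{-1/2}\operatorname{Re}\sum_{j\in\text{class}}\chi\big((\epsilon_j-\epsilon)/2\sqrt E\big).
\]
With $k=\sqrt\epsilon$, the argument of $\chi$ is $(k/\sqrt E)(k_j^2-k^2)/2k$. The factor $k/\sqrt E=1+O(E^{-1/4})$ only rescales $m$. Replacing $(k_j^2-k^2)/2k$ by $k_j-k$ changes the sum by $O(\log k)$; see Sect.~3.2. The sum over a class with character $c$ is then $\frac14\sum_gc(g)T_g$. So (\ref{TF}) gives
\begin{equation}\label{dn}
d_n(\epsilon)=c(\sigma^n)\sqrt{2A/n}\,\cos\big(2nR\sqrt\epsilon-n\pi/2-\pi/4\big)+O(E^{-1/4}).
\end{equation}
We multiply two such expressions. The cosine of the sum of the phases has average $O(E^{-1/4})$, and the cosine of their difference gives (\ref{harm}).

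The same calculation with (\ref{TFbar}) gives (\ref{harmbar}). The last claim of (c) follows from $\overline{d_n^2}\ge(\overline{d_n})^2$.

For (b), let $f(\epsilon)=\mathcal N(\epsilon+L)-\mathcal N(\epsilon)-L$, so that $(K_1*f)(\epsilon)=\int_0^Ld_1(\epsilon+x)\,dx$. By (\ref{dn}), the mean square of this function is
\[
A_c(p_0/\pi)^2\sin^2(\pi L/p_0)+O(\sqrt E\log E).
\]
This remains true if the averaging interval is shortened by $E^{3/5}$ at both ends. Convolution with $K_1$ does not increase the $L^2$ norm, and $K_1$ is rapidly decreasing on the scale $\sqrt E$. The norm of $K_1*f$ on the shortened interval is therefore at most that of $f$ on the whole interval, up to $O(E^{-\infty})$. This proves (\ref{LNV}).
\end{proof}

Under $(\mathrm C_2),\dots,(\mathrm C_N)$, the first $N$ harmonics add up to
\begin{equation}\label{spike}
A\sum_{n=1}^N\frac1n\cos\frac{2\pi nL}{p_0},
\end{equation}
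which is $A$ times a partial sum of the Fourier series of $-\log|2\sin(\pi L/p_0)|$. It has a spike of height about $A\log N$ at every multiple of $p_0$. By (\ref{harmbar}), the $\delta$-averaged level density has this correlation profile unconditionally.

The rest of this section proves Theorem~\ref{trace}.

\subsection{Reduction to the wall}

Put $h=1/k$ and $t_0=2nR$. A quantity is \emph{negligible} if it is $O(h^N)$ for every $N$. All constants are independent of $k$ and $\delta$.

Courant's remainder estimate \cite{CH} shows that a unit interval near $k$ contains $O(k\log k)$ of the $k_j$. Hence the weights $\chi(k_j-k)$ may be multiplied by a power of $k_j/k$, or replaced by $\chi((k_j^2-k^2)/2k)$, at a cost $O(\log k)$. This applies to $T_g$ and to each of the pieces into which it is divided below.

\emph{Rounding the curvature.} Convolve $H(\theta)$ with a smooth, even, nonnegative kernel of unit mass and width
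\[
\ell=h^{4/5}.
\]
The radius of curvature is $H+H''$, so we obtain a smooth symmetric convex table $\mathrm D'$. Its radius of curvature stays between the two original radii. Outside four zones of length $O(\ell)$, its wall consists of the original circles displaced by $O(\ell^2)$.

Since $H''$ is bounded,
\[
(1-C\ell^2)\mathrm D'\subset\mathrm D\subset(1+C\ell^2)\mathrm D'.
\]
By the min--max principle in each parity class, every $k_j$ changes by a relative amount $O(\ell^2)$. So $T_g$ changes by $O(\ell^2k^2\log k)=O(k^{2/5}\log k)$. The changes $O(\ell^2)$ in the height and in $\gamma$ affect the main terms by $O(\sqrt k)$. We may therefore work with $\mathrm D'$.

\emph{Boundary functions.} We use Rellich's identity $\oint Hb_j^2\,ds=2$, where $b_j=\partial_\nu\psi_j/k_j$. Let $M$ be the operator $\sum_j\chi(k_j-k)|b_j\rangle\langle b_j|$ on the wall. Then $T_g=\frac12\tr(HgM)$.

Choose $\varphi\in C_0^\infty(\mathbb R)$ with unit $L^2$ norm, and introduce the wave packets
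\[
\varphi_z(s')=h^{-1/4}\varphi\big((s'-s)/\sqrt h\big)\,e^{i\xi(s'-s)/h}.
\]
They satisfy $\int|\varphi_z\rangle\langle\varphi_z|\,dz=2\pi h$. Hence
\begin{equation}\label{phase}
T_g=\frac1{4\pi h}\int\langle Hg\varphi_z,M\varphi_z\rangle\,dz .
\end{equation}
We insert a smooth partition of unity $1=a_0+a_1+a_2$.
\begin{itemize}
\item If $g=\sigma^n$, then $a_0$ is a small symmetric cutoff equal to $1$ near the two points of the minor axis. Otherwise $a_0=0$.
\item The function $a_2$ is supported in $|\xi|\ge1-\Delta/2$, and equals $1$ for $|\xi|\ge1-\Delta/4$.
\end{itemize}

\begin{lemma}\label{glance}
If $\Delta$ and $\eta$ are small enough, $a_2$ contributes $O(\log k)$ to (\ref{phase}). Moreover, a ray starting with $|\xi|\le1-\Delta/4$ keeps $|\xi|\le1-c$ at all collisions up to any fixed length, with $c>0$ independent of $h$.
\end{lemma}

The proof is in Appendix~A. In particular, the remaining rays make a bounded number of collisions.

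\subsection{Orbits away from the minor axis}

Let $u$ solve the wave equation in $\mathrm D'$, with boundary values $m(t_0-t)e^{-ikt}\varphi_z$ and with $u=0$ for $t<-\eta$. By Green's formula, its coefficient $u_j$ along $\psi_j$ obeys
\[
\ddot u_j+k_j^2u_j=-k_j\,m(t_0-t)e^{-ikt}\langle b_j,\varphi_z\rangle .
\]
Solving this equation gives, with the weights $(k_j/k)\chi(k_j-k)$ in $M$,
\begin{equation}\label{Mu}
M\varphi_z=2ik^{-1}e^{ikt_0}\,\partial_\nu u(t_0)+\text{negligible}.
\end{equation}

We use the following estimate \cite{LLT}. If $v$ has zero initial data, source $F$ and boundary values $f$ on a bounded time interval $I$, then
\begin{equation}\label{LLT}
\|\partial_\nu v\|_{L^2(I\times\partial\mathrm D')}\le C\big(\|F\|_{L^2(I\times\mathrm D')}+\|f\|_{H^1(I\times\partial\mathrm D')}\big).
\end{equation}
It follows from the multipliers $\partial_tv$ and $\mathbf x\cdot\nabla v$. These use only upper and lower bounds for $H$, so $C$ is independent of $\ell$. Applying (\ref{LLT}) also to $(\partial_t+ik)v$, which replaces $m$ by $-m'$, gives bounds at the single time $t_0$.

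Follow the ray from $z$ until its length exceeds $t_0+1$. Let $\omega(z)$ be the least distance from one of its collision points, including the initial point, to a junction.

If $\omega(z)\ge\sqrt h$, all these points lie on circular parts of the wall. Prolong each arc involved along its own circle. For this smooth system of mirrors, the geometrical-optics construction \cite{GM} gives a finite sum of reflected waves that solves the problem for $u$ up to negligible errors. Its contribution to (\ref{Mu}) is $\sum_{J\ge1}U_J\varphi_z$, where $U_J$ has the kernel
\begin{equation}\label{UJ}
4(-1)^J\Big(\frac k{2\pi i}\Big)^{J/2}\int e^{ik\mathcal L}
\Big[m(\mathcal L)\cos\alpha_J\prod_{i=0}^{J-1}\frac{\cos\alpha_i}{\sqrt{\rho_i}}+O(h)\Big]ds_1\cdots ds_{J-1}.
\end{equation}
Here the $\rho_i$ are the chord lengths, $\mathcal L=\sum\rho_i$, and the amplitude is cut off near the ray. Each flight supplies the Fresnel factor $(k/2\pi i\rho_i)^{1/2}\cos\alpha_i$, and each intermediate reflection supplies $-1$. The final normal derivative supplies $2ik\cos\alpha_J$. There are finitely many sequences of circles, so the construction is uniform.

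Each of these waves is a beam of width $\sqrt h$, with rapidly decreasing tails, which meets the wall transversally. The boundary condition on the true wall can fail only beyond a junction, at a distance at least $\omega(z)-O(\ell)$ from the centre of the beam. By (\ref{LLT}), for every $N$,
\begin{equation}\label{err}
\Big\|M\varphi_z-\sum_JU_J\varphi_z\Big\|\le C_N\big(1+\omega(z)/\sqrt h\big)^{-N}.
\end{equation}
If $\omega(z)<\sqrt h$ we set $U_J=0$. Then (\ref{err}) still holds, by (\ref{LLT}) applied to $u$ itself.

Because $\B$ preserves area, the set $\{\omega\le x\}$ has area $O(x)$. The error (\ref{err}) therefore contributes $O(h^{-1}\sqrt h)=O(\sqrt k)$ to (\ref{phase}).

The operator $U_J$ is a Fourier integral operator associated with $\B^J$. It maps $\varphi_z$ to a packet of width $\sqrt h$ centred at $\B^Jz$, so
\begin{equation}\label{overlap}
|\langle Hg\varphi_z,U_J\varphi_z\rangle|\le C_N\big(1+|\B^Jz-gz|/\sqrt h\big)^{-N}.
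\end{equation}
The left side is negligible unless the length of the $J$ chords is within $2\eta$ of $t_0$.

As $h\to0$ and $\delta\to\delta_c$, the walls converge in $C^1$, so the collision maps converge uniformly on the region considered. By compactness, for small $\eta$ only points in prescribed small neighbourhoods of the $g$-periodic orbits of length $t_0$ at $\delta_c$ can contribute.

Suppose that the monodromy of such an orbit is not the identity. For each sequence of circles, some component of $g^{-1}\B^Jz-z$ then has nonzero gradient, and this persists for nearby tables. The set $\{|\B^Jz-gz|\le x\}$ has area $O(x)$ in the neighbourhood, and (\ref{overlap}) gives a contribution $O(\sqrt k)$.

Under $(\mathrm C_n)$, finitely many such neighbourhoods suffice. Thus $a_1$ contributes $O(\sqrt k)$.

\subsection{The bifurcating orbit}

Let $g=\sigma^n$. Rays starting in the support of $a_0$ stay near the poles, so (\ref{err}) is negligible and only $J=2n$ contributes. Write $Rx_i$ for the horizontal coordinate of the $i$th collision, so that $x_{2n}=(-1)^nx_0$. Put $\lambda=kR$.

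The operator $(2\pi h)^{-1}\int a_0|\varphi_z\rangle\langle\varphi_z|\,dz$ is pseudodifferential, with symbol $a_0+O(h)$. The two poles contribute equally, and $H=R/2$ there. By (\ref{UJ}), the contribution of $a_0$ is
\begin{equation}\label{central}
2R\Big(\frac\lambda{2\pi i}\Big)^n\int e^{ik\mathcal L}\,a\;dx_0\cdots dx_{2n-1},
\qquad a(0)=m(2nR)+O(h),
\end{equation}
where $a$ is smooth with small support.

At $\gamma=0$, a chord between the two large arcs has
\[
\rho^2/R^2=1-2xx'+2\big(1-\sqrt{1-x^2}\big)\big(1-\sqrt{1-x'^2}\big).
\]
Including the detuning, we obtain
\begin{equation}\label{chord}
\frac\rho R=1-xx'+\frac\gamma2(x^2+x'^2)-\frac{x^2x'^2}4+O\big(|\gamma|\,|(x,x')|^4+|(x,x')|^6\big).
\end{equation}

Fix $x=x_0$ and $y=x_1$. At the origin and at $\gamma=0$, the Hessian of $\mathcal L/R$ in the other $2n-2$ variables is minus the adjacency matrix of a path. It has determinant $\pm1$ and signature $0$. Stationary phase in these variables gives the factor $(2\pi/\lambda)^{n-1}$. To leading order the stationary point is $x_{i+2}=-x_i$.

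Write the reduced phase as $\lambda(2n+S(x,y))$. At $\gamma=0$, the lines $x=0$ and $y=0$ are the two families of periodic orbits. So $S$ and its gradient vanish on both lines, and $S$ is divisible by $x^2y^2$. Summing (\ref{chord}) over the $2n$ chords gives
\begin{equation}\label{S}
S=-x^2y^2S_0(x,y)+\gamma S_1(x,y,\gamma),
\end{equation}
with smooth $S_0$ and $S_1$ satisfying
\[
S_0(0)=\frac n2,\qquad S_1=n(x^2+y^2)+O\big(|\gamma|\,|(x,y)|^2+|(x,y)|^3\big).
\]
Thus (\ref{central}) equals
\[
2R\,\frac{\lambda}{2\pi}\,(-i)^ne^{2in\lambda}\iint e^{i\lambda S}a\,dx\,dy+O(1),
\]
with a new smooth amplitude satisfying $a(0)=m(2nR)+O(\gamma)$.

\begin{lemma}\label{osc}
For a phase of the form (\ref{S}) and an amplitude of small support, uniformly for small $\gamma$,
\[
\iint e^{i\lambda S}a\,dx\,dy=a(0)\,e^{-i\pi/4}\sqrt{\frac{2\pi}{n\lambda}}\;\Lambda+O(\lambda^{-1/2}).
\]
\end{lemma}

The proof is in Appendix~B. Since $\gamma\Lambda=O(1)$, the contribution of $a_0$ is $\Lambda\mathcal T_n(k)+O(\sqrt k)$. Together with Sect.~3.3 and Proposition~\ref{class}, this proves Theorem~\ref{trace}(a).

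\subsection{Average over the parameter}

Condition $(\mathrm C_n)$ was used only to bound the terms (\ref{overlap}) on the support of $a_1$. We now remove these terms by averaging. Hassell used the variation of a wall for a different purpose in \cite{Hassell}.

Rescale $s$ to a fixed period, so that the packets $\varphi_z$ do not depend on $\delta$. Over the averaging window the collision points move by $O(k^{\beta-1})=o(\sqrt h)$. So for $\omega(z)\ge\sqrt h$, with $\omega$ evaluated at $\delta_c$, the same sequence of circles can be used throughout the window. By (\ref{UJ}), $\langle Hg\varphi_z,U_J\varphi_z\rangle$ is then an integral whose phase depends on $\delta$ only through $k\mathcal L$. Its amplitude is smooth in $\delta$.

On a $g$-periodic orbit, tangential displacements of the vertices do not change the length to first order. Hence
\[
\partial_\delta\mathcal L=2\sum_i(\partial_\delta H)(\theta_i)\cos\alpha_i .
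\]
Our tables have fixed height, so (\ref{mono}) shows that this is strictly negative for every orbit other than the minor axis. It stays negative on a neighbourhood of the orbit. Each integration by parts in $\delta$ against the weight gains a factor $k^{-\beta}$. The average of these terms is therefore negligible.

If the minor axis occurs with $g\ne\sigma^n$, its monodromy is $-I$ and it contributes $O(\sqrt k)$. For $g=\sigma^n$ it is treated in Sect.~3.4, and $\overline\Lambda=(1-2\beta)\log k+O(1)$. This proves Theorem~\ref{trace}(b).\qed

\section{Conclusion and Discussion}

We have proved that the TPCF of the oval billiard oscillates at the bifurcation point, and we have found the amplitude of its fundamental component. The oscillation comes from the crossing of two families of periodic orbits. A single non-degenerate family contributes to the trace at order $\sqrt k$, and the crossing multiplies this by $\log k$. The amplitude $A_c$ tends to zero, as $(\log E)^2/\sqrt E$. Nevertheless, by (\ref{LNV}), the ratio $\Sigma^2(L)/L$ is unbounded at $L=p_0/2$, whereas an independent superposition of Poisson and random-matrix spectra has $\Sigma^2(L)\le L$. This is a rigorous instance of the lift-off of \cite{BKP}.

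The factor $\Lambda$ answers the question about the parameter region raised in \cite{Makino}. It equals $\log k+O(1)$ for $|\delta-\delta_c|\lesssim k^{-1}$. It equals $(1-2\beta)\log k+O(1)$ at $|\delta-\delta_c|=k^{\beta-1}$. For $|\delta-\delta_c|\ge k^{-1/2}$ it vanishes, and the fundamental component is only $O(E^{-1/2})$.

The period reported in \cite{Makino} is $4\pi\sqrt E/(4R)\simeq0.46\sqrt E$, which is $p_0/2$. Within one parity class the orbits close after half their length, so Theorem~\ref{stat} also yields a component of twice that period. When the four classes are merged, only the trace $T_g$ with $g=1$ remains. The main terms with odd $n$ then drop out, leaving the period $p_0/2$. We have not compared our formulas with numerical spectra. Their relative error is $O(1/\log E)$, which may be considerable at accessible energies.

Two questions remain open. First, we have verified $(\mathrm C_n)$ only for $n=1$. At the single value $\delta=\delta_c$ the higher harmonics in (\ref{spike}) are therefore conditional; without the condition we have only Theorem~\ref{stat}(c). Second, $n$ is fixed as $E\to\infty$. The spikes are thus resolved to any fixed fraction of their period, but not to the mean level spacing.

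\appendix
\section{Rays near the wall: proof of Lemma~\ref{glance}}

We use a positive commutator argument of the kind introduced for boundary problems by Melrose and Sj\"ostrand \cite{MS}. A weight is added to keep it uniform as the curvature becomes discontinuous.

\emph{Setting.} In this appendix $y\in[0,y_0]$ is the distance from the wall, and $\kappa(s)$ is the curvature of $\mathrm D'$. After conjugation by $(1-\kappa y)^{1/2}$, the operator $P=-h^2\nabla^2$ becomes $(hD_y)^2+Q$. Here $Q$ acts only in $s$, and has principal symbol
\[
q=\xi^2/(1-\kappa y)^2 .
\]
Let $s_1,\dots,s_4$ be the centres of the zones, and put
\[
\mu(s)=1+\frac1\ell\sum_{i=1}^4\Big(1+\ell^{-2}\sin^2\frac{\pi(s-s_i)}\Pi\Big)^{-1}.
\]
The mean $\mu_0$ of $\mu$ is bounded. Also $(\ell\partial_s)^j\kappa'$ and $(\ell\partial_s)^j\mu$ are $O(\mu)$ for every $j\ge0$.

Our symbols $c(t,s,y,\xi)$ are bounded together with all derivatives $\partial_t,\partial_y,\partial_\xi$ and $\ell\partial_s$. In the variable $s/\ell$ this is the ordinary semiclassical calculus \cite{Zworski}, with small parameter $\tilde h=h/\ell=h^{1/5}$. We write $\hat c=\zeta(y)\Op(c)$, where $\Op$ acts in $s$ only, and $\zeta$ is a cutoff in $y<y_0$ equal to $1$ for $y\le y_0/2$. These operators preserve the Dirichlet condition.

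Let $F_1(s,\xi)$ be a cutoff, let $\|v\|=1$, and solve
\begin{equation}\label{sch}
ih\,\partial_tu=\tfrac12(P-1)u+ih\,m(t_0-t)\hat F_1v,\qquad u=0\quad(t<-\eta).
\end{equation}
Then $u(t_0)=\chi((P-1)/2h)\hat F_1v$. All time derivatives of $u$ solve equations of the same form. They are bounded in $L^2$, and so are their gradients multiplied by $h$.

\emph{Step 1: the forbidden region.} Let $c$ be supported in $q\ge1+c_0$, with $c_0>0$. For $|t|\le\eta$, let its support be disjoint from that of $F_1$. Pair (\ref{sch}) with $\hat c^*\hat c\,u$, and use G\aa rding's inequality for $Q-1$. This gives
\[
\|\hat cu\|+\|hD_y\hat cu\|\le C\tilde h\big(\|\hat c'u\|+\|hD_y\hat c'u\|+\|\hat c'\partial_tu\|\big)+\text{negligible},
\]
where $c'$ is a slightly larger cutoff and $\zeta$ is enlarged likewise. Iterate over nested cutoffs and over time derivatives. It follows that $\hat cu$ and $hD_y\hat cu$ are negligible.

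The same argument applies to an eigenfunction with $|k_j-k|\le\sqrt k$, with a cutoff to $|\xi|\ge1+\Delta/4$, since $q\ge\xi^2$. All Sobolev norms of these eigenfunctions are polynomially bounded in $k$, so interpolation gives the same conclusion for their normal derivatives. The other eigenfunctions have negligible weight. Hence the part of $a_2$ in $|\xi|\ge1+\Delta/4$ is negligible.

\emph{Step 2: a monotone quantity.} A dot denotes $\partial_t$ plus the Hamiltonian derivative generated by $q/2$. Thus
\[
\dot s=\frac{\xi}{(1-\kappa y)^2},\qquad\dot\xi=-\frac{\xi^2\kappa'y}{(1-\kappa y)^3}.
\]
Fix $s_*$, and define
\[
X=\big[\Delta^2+(1-\xi)^2+(s-s_*-t)^2\big]^{1/2},
\]
\[
G=\log X+B\Big(\int_0^s(\mu-\mu_0)\,ds+\mu_0t\Big).
\]
Where $q\le1+\Delta$ and $X$ is small, we have $\kappa y\le|1-\xi|+\Delta$, so $y\le CX$. Consequently $|\dot s-1|\le CX$ and $|\dot\xi|\le C\mu X$, and the derivative of $\log X$ is $O(\mu)$. The derivative of the bracket multiplying $B$ is $\mu+(\mu-\mu_0)(\dot s-1)$, which is at least $\mu/2$.

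We can therefore choose $B$ and $X_0$, independently of $\Delta$ and $h$, such that
\begin{equation}\label{Gdot}
\dot G\ge\mu\qquad\text{where }q\le1+\Delta,\ X\le X_0 .
\end{equation}
For $|t|\le t_0+1$ we also have $|G-\log X|\le C_1$, with $C_1$ independent of $\Delta$ and $h$.

On an actual ray $q\le1$. The same calculation then gives $|\dot\xi|\le C\mu(1-\xi)$ while $1-\xi$ is small. Since $\int\mu\,dt$ is bounded, $1-\xi$ changes by at most a bounded factor, in either direction of time. This proves the second statement of the lemma.

\emph{Step 3: propagation.} Let $F_2(s,\xi)$ be supported where $X\le2\Delta$ at $t=t_0$. There $G\le G_0:=\log2\Delta+C_1$. The set $\Omega=\{G\le G_0+2\}$ lies in $X\le C_2\Delta$, where $C_2=2e^{2C_1+2}$. Choose $\Delta$ so small that $C_2\Delta<X_0$, and that $q\ge1+\Delta$ on $\Omega\cap\{y\ge y_0/2\}$. Assume that $\Omega$ is disjoint from the support of $F_1$ for $|t|\le\eta$.

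For $G_0+1\le G_*\le G_0+2$, put $f=\exp(-1/(G_*-G))$ where $G<G_*$, and $f=0$ elsewhere. By (\ref{Gdot}), the dot derivative of $f^2$ equals $-f_1^2$ in $q\le1+\Delta/2$. Here $f_1$ is $\sqrt{2\dot G}\,f/(G_*-G)$ multiplied by a cutoff to $q<1+\Delta$.

The functions $\partial_sf$ and $\partial_sq$ are $\mu$ times bounded symbols. Every higher term in the expansion of $h^{-1}[Q,\hat f^*\hat f]$ is therefore $\tilde h\mu$ times a bounded symbol supported in the support of $f$. The terms in $q\ge1+\Delta/2$, including those containing $\zeta'$, are negligible by Step~1. The source term is negligible by the assumption on $F_1$. Differentiating $\|\hat fu\|^2$ and integrating up to $t_0$, we obtain
\[
\|\hat fu(t_0)\|^2+\int\|\hat f_1u\|^2dt\le C\tilde h\int\|\mu^{1/2}\hat f'u\|^2dt+\text{negligible},
\]
where $f'$ is a cutoff equal to $1$ near the support of $f$.

The symbol $f_1/\sqrt\mu$ is elliptic on $\{G<G_*,\ q<1+\Delta/2\}$. Together with Step~1, this shows that the left side controls the integral on the right for any cutoff supported in $G<G_*$. Start from the trivial bound $O(1/\ell)$, and lower $G_*$ repeatedly. Each step gains a factor $\tilde h$. Hence $\hat F_2\,\chi((P-1)/2h)\,\hat F_1$ is negligible in operator norm.

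Its kernel is polynomially bounded in all Sobolev norms, so the derivatives of the kernel are negligible too. Taking normal derivatives in both variables shows that $\Op(F_2)M\Op(F_1)$ is negligible, for the weights $(k_j/k)^2\chi((k_j^2-k^2)/2k)$.

\emph{Step 4: the trace.} Divide the remaining part of $a_2$ into finitely many pieces, each of size at most $\Delta$ and near $\xi=\pm1$. By cyclicity of the trace, each piece is negligible if $\Op(F_2)M\Op(F_1)$ is, where $F_2$ is supported near a point $(s_0,\pm1)$ and $F_1$ near its image under $g$. By symmetry we take the plus sign, and set $s_*=s_0-t_0$.

If $g$ is a reflection, $F_1$ is supported near $\xi=-1$, and Step~3 applies. If $g=1$ or $\sigma\sigma'$, it is supported near $s_0$ modulo $\Pi/2$. Step~3 then applies for small $\Delta$ and $\eta$, provided that $2nR$ is not a multiple of $\Pi/2$ at $\delta_c$.

In the units of Sect.~2, the numbers $R$, $r$ and $e^{i\theta_0}$ are algebraic. So $\Pi=\frac{16}3\theta_0+2\pi r$ is a nonzero linear combination of logarithms of algebraic numbers with algebraic coefficients. By Baker's theorem \cite{Baker} it is transcendental, and $\Pi/R$ is irrational. This completes the proof; the error $O(\log k)$ comes only from the change of weights.\qed

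\section{The crossing integral: proof of Lemma~\ref{osc}}

Logarithms of this type are familiar from the Newton-polygon theory of oscillatory integrals \cite{AGV}. We give a direct proof because uniformity in $\gamma$ is needed.

Let $\tau_0=C\max(\lambda^{-1/4},|\gamma|^{1/2})$, with $C$ large. Divide the plane smoothly into a disc of radius comparable to $\tau_0$ and dyadic shells of radii $\tau\ge\tau_0$.

If $|\gamma|\le\lambda^{-1/2}$, the disc has area $O(\lambda^{-1/2})$. Otherwise, rescale it by $|\gamma|^{1/2}$. The phase becomes $\lambda\gamma^2$ times a small perturbation of $\pm n(x^2+y^2)-\frac n2x^2y^2$. The second derivatives of this function have no common zero. Van der Corput's estimate \cite{Stein} bounds the integral by $O(|\gamma|(\lambda\gamma^2)^{-1/2})=O(\lambda^{-1/2})$.

Now rescale a shell by $\tau$, and put $\gamma_\tau=\gamma/\tau^2$, which is small. The large parameter is $\lambda\tau^4$. Away from the axes there is no stationary point, and the contribution is $O(\lambda^{-1/2}(\lambda\tau^4)^{-1/2})$.

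Near a half of the $x$ axis, stationary phase in $y$ gives
\[
a(0)e^{-i\pi/4}\sqrt{\frac{2\pi}{n\lambda}}\int e^{i\lambda\gamma\tau^2Y(x)}\,\zeta_0(x)\frac{dx}{|x|}
+\lambda^{-1/2}O\big(\tau+|\gamma_\tau|+(\lambda\tau^4)^{-1}\big).
\]
Here $\zeta_0$ is the dyadic cutoff, and $Y=nx^2+O(\tau+|\gamma_\tau|)$ has nonvanishing derivative on its support. The other three half-axes give the same expression. All these errors are geometric in $\tau$, and they sum to $O(\lambda^{-1/2})$.

If $\lambda|\gamma|\tau^2\le1$, the last integral equals $\int\zeta_0\,dx/|x|+O(\lambda|\gamma|\tau^2)$. Otherwise it is $O((\lambda|\gamma|\tau^2)^{-1})$, by integration by parts. Put $\tau_1=\min(1,(\lambda|\gamma|)^{-1/2})$. Summing over the shells and the four half-axes gives
\[
4\max\Big\{0,\log\frac{\tau_1}{\tau_0}\Big\}+O(1)=\max\Big\{0,\log\frac\lambda{1+\lambda^2\gamma^2}\Big\}+O(1).
\]
This equals $\Lambda+O(1)$, because $|\gamma|$ is comparable to $|\delta-\delta_c|$.\qed

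\end{document}
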